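\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Fol}{\mathcal{F}}
\newcommand{\KF}{K_{\mathcal{F}}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\kod}{kod}
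\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Kleinian uniformization of foliated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider foliations on complex projective surfaces whose leaves, outside finitely many algebraic curves, are uniformized by Kleinian groups in a way that is holomorphic with respect to the leaf. We prove that they are exactly the foliations which are not of general type, and we describe the uniformizations when there is no rational first integral.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Kleinian structures on foliations}

\subsubsection{Definitions}
For Klein and Poincar\'e, uniformizing an algebraic curve meant finding a Schwarzian differential equation on it whose solutions have single-valued inverses. This paper is about the same problem posed for all the integral curves of an algebraic vector field at once.

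Let $\Fol$ be a singular holomorphic foliation on a smooth complex projective surface $X$, and let $X^0\subset X\setminus\Sing(\Fol)$ be a non-empty Zariski open set. A \emph{foliated projective structure} $\sigma$ on $X^0$ is an atlas of holomorphic maps from open subsets of $X^0$ to $\PP^1$ which are local biholomorphisms along the leaves, and which differ on each plaque by M\"obius transformations. We call $\sigma$ a \emph{Kleinian structure} on $\Fol$ if every leaf of $\Fol|_{X^0}$, with its projective structure, is the quotient of a domain of $\PP^1$ by a group of M\"obius transformations acting freely and properly discontinuously.

The domains need not be simply connected, and nothing is assumed about $\sigma$ near $X\setminus X^0$. We identify two structures which agree on a smaller Zariski open set, so the notion is birationally invariant. Uniformizations by groups with torsion along finitely many curves are included, since these curves can be removed.

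There are two basic examples.
\begin{enumerate}
\item $\Fol$ is generated by a global holomorphic vector field, and the charts are given by the time of its flow.
\item $X$ is birational to $\HH^2/\Lambda$, where $\HH$ is the upper half plane and $\Lambda$ is an irreducible lattice of $\PSL(2,\RR)^2$, possibly non-uniform or with torsion. The leaves come from the discs $\HH\times\{t\}$ and the charts from the first coordinate. This is a \emph{Hilbert modular foliation} with its \emph{standard} structure.
\end{enumerate}
The problem is to decide which foliations admit a Kleinian structure.

\subsubsection{Comparison with birational Kleinian groups}
In \cite{Zhao}, Zhao classifies, apart from two excluded cases, the groups of birational transformations of surfaces which act freely, properly discontinuously and cocompactly on an open set. Much of that work concerns groups which preserve a ruling. The idea there is to remember only the foliation induced on the quotient and the projective structures of its leaves. An index theorem of Deroin and Guillot \cite{DG23} then eliminates the foliations about which Brunella's classification \cite{Bru97} says little, and the others are examined one at a time.

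We apply this idea when there is no ambient group. In \cite{Zhao} the foliation is regular and the structure is holomorphic on a compact surface. Here the foliation has arbitrary singularities and the structure has poles, and the Kleinian condition has to control both.

\subsubsection{Simultaneous uniformization}
The Fuchsian uniformization of a family of curves is rarely holomorphic in the parameter. Bers \cite{Bers} obtained holomorphic dependence by using quasi-Fuchsian groups, and Griffiths \cite{Gri} applied this to pencils in order to cover Zariski open sets by bounded domains. Ilyashenko proposed a version for foliations, in which one uniformizes the universal covers of the leaves through a small transversal (see \cite{Ily}). Glutsyuk \cite{Glu} showed that this is not always possible. In these works the projective structures live on a covering space. Ours live on the surface itself, and they turn out to be given by algebraic differential equations.

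\subsubsection{Uniformizable affine and projective structures}
A meromorphic vector field is semicomplete when its solutions are single-valued, that is, when its time is a Kleinian structure. Guillot and Rebelo \cite{GR} classified such vector fields on surfaces, by means of affine structures along the leaves; see also \cite{Gui}.

The projective case is the subject of Deroin and Guillot's paper \cite{DG25}, where Kleinian structures are called \emph{uniformizable}, and where the scarcity of examples with singularities is pointed out. The closest result to ours is \cite[Corollary 5]{DG25}. It says that a foliation by curves on an algebraic manifold of even dimension is not of general type, provided that
\begin{enumerate}
\item its singularities are non-degenerate and non-dicritical;
\item it has a Kleinian structure defined on the whole complement of the singular set;
\item all the uniformizing domains are simply connected.
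\end{enumerate}
The general case does not reduce to this one by blowing up. A resolution may produce saddle-nodes, and curves transverse to the foliation along which the structure has poles. Moreover, removing a point from a leaf generally destroys the third condition.

\subsection{Main results}
We remove all three conditions in dimension two and obtain a characterization. Recall that a foliation is \emph{of general type} if its canonical bundle is big on a model with reduced singularities.

\begin{maintheorem}\label{thmA}
A singular holomorphic foliation on a smooth complex projective surface admits a Kleinian structure if and only if it is not of general type.
\end{maintheorem}

For instance, a foliation of degree at least two on $\PP^2$ with reduced singularities has no Kleinian structure on any Zariski open set. The restriction to surfaces is necessary: the complex geodesic foliation on the projectivized tangent bundle of a compact quotient of the two-dimensional ball is of general type and has a Kleinian structure \cite[Section 3.2]{DG25}.

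Next we describe the structures themselves.

\begin{maintheorem}\label{thmB}
Let $\sigma$ be a Kleinian structure on a foliation $\Fol$ without rational first integral. Up to birational equivalence, one of the following holds.
\begin{enumerate}
\item $\Fol$ is a Riccati or turbulent foliation with respect to a fibration $X\to B$, and $\sigma$ is the pull-back of a projective structure on a Zariski open subset of $B$.
\item $\Fol$ is a finite quotient of the foliation generated by a global holomorphic vector field. If $\tau$ is the time of this vector field, the charts of $\sigma$ are $\tau$, or $e^{\lambda\tau}$ for a constant $\lambda$.
\item $\Fol$ is a Hilbert modular foliation and $\sigma$ is its standard structure.
\end{enumerate}
\end{maintheorem}

Theorem \ref{thmA} also has a consequence for discrete groups with non-compact quotients, which are left aside in \cite{Zhao}. It applies in particular to groups of birational transformations preserving the ruling of $B\times\PP^1$.

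\begin{maincor}\label{corC}
Let $B$ be a Riemann surface and $U\subset B\times\PP^1$ a connected open set. Let $\Gamma$ act freely and properly discontinuously on $U$, by biholomorphisms which preserve the vertical foliation and are M\"obius along its leaves. Suppose that $U/\Gamma$ is a Zariski open subset of a smooth projective surface $X$ of general type, and that the induced foliation extends to $X$ as a singular foliation. Then $X$ is birational to the quotient of $\HH^2$ by a lattice.
\end{maincor}

\subsection{Strategy and plan}

\subsubsection{Strategy}
Nehari's inequality shows that on a suitable model a Kleinian structure has only double poles, along disjoint curves $D_j$ transverse to $\Fol$. Each $D_j$ has an exponent $\theta_j\in\{0,\frac12,\frac13,\dots\}$. We study the divisor
\[
L=\KF+\sum_j(1-\theta_j)D_j .
\]
An extension of the Deroin--Guillot formula writes $L^2$ as a sum of residues at the singular points. The Kleinian condition makes every residue non-positive, and makes it zero at saddle-nodes.

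This is not enough, because a big divisor can have negative square. So we remove the negative part of $L$, one rational curve at a time. Each step increases the square by exactly the opposite of one residue, and no residue is used twice. The square thus never becomes positive, and $L$ is not big. The birational classification of foliations then takes the place that Brunella's list has in \cite{Zhao}.

\subsubsection{Plan}
Section \ref{secfol} collects the facts on foliations that we use. Section \ref{seclocal} is the local study of Kleinian structures. The index formula is proved in Section \ref{secindex}, and we show in Section \ref{secbig} that $L$ is not big. Section \ref{secclass} assembles the proofs of the main results.

\section{Foliated surfaces}\label{secfol}

Unless stated otherwise, the results of this section can be found in \cite{Bru15}. A \emph{local generator} of $\Fol$ is a holomorphic vector field with isolated zeros which defines $\Fol$. Local generators span a line bundle $T_\Fol$, whose dual is $\KF$.

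\subsection{Singularities and intersection formulas}
A singular point is \emph{reduced} if the eigenvalues $\lambda_1,\lambda_2$ of a local generator are not both zero and their ratio is not a positive rational number. By Seidenberg's theorem, all singular points are reduced after finitely many blow-ups. Further blow-ups keep this property, and their exceptional curves are invariant. The bundle $\KF$ is pulled back under the blow-up of a reduced singular point, and it gains the exceptional curve under the blow-up of a regular point.

At a reduced point the separatrices are smooth and transverse, and there are at most two of them. If $\lambda_1\lambda_2\ne0$ the point is \emph{non-degenerate}. There are then exactly two, and the one tangent to the eigendirection of $\lambda_1$ has Camacho--Sad index $\lambda_2/\lambda_1$. Otherwise the point is a \emph{saddle-node}. Dulac's normal form (see \cite{MR}) then provides coordinates and a generator
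\begin{equation}\label{dulac}
\xi=x^{k+1}\partial_x+\bigl(y\,u(x,y)+x^{k+1}v(x)\bigr)\partial_y,\qquad k\ge1,\quad u(0,0)=1 .
\end{equation}

Let $C$ be an irreducible curve. If $C$ is not invariant, then
\begin{equation}\label{tang}
(\KF+C)\cdot C\ge0 .
\end{equation}
For smooth $C$, equality means that $C$ avoids $\Sing(\Fol)$ and is everywhere transverse to $\Fol$. If $C$ is invariant, with normalization $\widetilde C$ of genus $g$, then
\begin{equation}\label{phcs}
\KF\cdot C=2g-2+\sum_{q\in\widetilde C}\ord_q\xi,\qquad C^2=\sum_{p\in C\cap\Sing(\Fol)}\CS(\Fol,C,p).
\end{equation}
Here $\ord_q\xi$ is the vanishing order of the lift to $\widetilde C$ of a local generator, and $\CS$ is the Camacho--Sad index.

\subsection{Foliations which are not of general type}
The Kodaira dimension $\kod(\Fol)$ is the Iitaka dimension of $\KF$ on a model with reduced singularities. A foliation is \emph{Riccati} (resp.\ \emph{turbulent}) if it is transverse to the general fibre of a fibration with rational (resp.\ elliptic) fibres.

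\begin{theorem}[Miyaoka, Mendes, McQuillan, Brunella; see {\cite{McQ}, \cite[Chapters 7--9]{Bru15}}]\label{classification}
Let $\Fol$ be a foliation with reduced singularities on a smooth projective surface.
\begin{enumerate}
\item If $\KF$ is not pseudo-effective, then $\Fol$ is a fibration by rational curves.
\item If $\KF$ is pseudo-effective and $\kod(\Fol)=-\infty$, then $\Fol$ is a Hilbert modular foliation, and the positive part of the Zariski decomposition of $\KF$ is not numerically trivial.
\item Suppose that $\kod(\Fol)=0$, and let $s$ be a non-zero section of $m\KF$. Then the multivalued vector field dual to $s^{1/m}$ becomes a global holomorphic vector field on some smooth projective model of the associated cyclic cover.
\item If $\kod(\Fol)=1$, then $\Fol$ is Riccati, turbulent, an elliptic fibration, or an isotrivial fibration of genus at least two.
\end{enumerate}
\end{theorem}

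\section{Poles and singular points of Kleinian structures}\label{seclocal}

\subsection{The Schwarzian derivative}
A projective structure on a connected curve is the quotient of a domain of $\PP^1$ if and only if it has the following property \cite[Proposition 6]{DG25}:
\begin{equation}\tag{K}\label{K}
\text{every path whose development in $\PP^1$ is closed is itself closed.}
\end{equation}
This property passes to open subsets.

Let $w$ be a chart of $\sigma$ and $\xi$ a non-vanishing vector field tangent to $\Fol$. The function
\[
S_\xi=\frac{\xi^3w}{\xi w}-\frac32\Bigl(\frac{\xi^2w}{\xi w}\Bigr)^2
\]
is the Schwarzian derivative of $w$ with respect to the time of $\xi$. It is holomorphic, does not depend on $w$, and determines $\sigma$. It satisfies
\begin{equation}\label{rule}
S_{h\xi}=h^2S_\xi+h\,\xi^2h-\tfrac12(\xi h)^2 .
\end{equation}

\begin{lemma}\label{nehari}
Let $\phi$ be an injective integral curve of $\xi$, defined on the disc $\{|\tau|<R\}$, in a leaf which satisfies \eqref{K}. Then $|S_\xi(\phi(0))|\le6/R^2$.
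\end{lemma}
\begin{proof}
By \eqref{K} the development of $\phi$ is injective. The estimate is the Kraus--Nehari inequality for univalent functions \cite{Neh}.
\end{proof}

The next lemma is \cite[Proposition 7]{DG25}. We include a short proof.

\begin{lemma}\label{puncture}
Consider a projective structure satisfying \eqref{K} on a punctured disc. In a suitable coordinate $y$ centred at the puncture, a developing map is either $y^\theta$ with $\theta=1/n$ for some integer $n\ge1$, or $\log y$, in which case we put $\theta=0$. If $\xi$ has a simple zero with eigenvalue $\lambda$ at the puncture, then $S_\xi$ extends holomorphically there, with value $-\lambda^2\theta^2/2$.
\end{lemma}
\begin{proof}
Lemma \ref{nehari} gives $S_{\partial_y}=O(|y|^{-2})$ in any coordinate $y$. By \eqref{rule}, $S_{y\partial_y}$ is then holomorphic at $0$. By Fuchs' theory, either the developing map is $y^\theta$ in a suitable coordinate, with $\theta\in\CC^*$, or the monodromy is a non-trivial translation.

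In the first case, a path along which $\log y$ increases by $2\pi i/\theta$ has closed development. Hence $1/\theta\in\ZZ$, and we may take $\theta>0$.

In the second case, \eqref{K} implies that the developing map is an injective function of $\log y$ on a half plane. Nehari's inequality on larger and larger discs gives $S_{y\partial_y}(0)=0$. The developing map is then $\log y$ plus a holomorphic function, which can be absorbed in the coordinate.

The last assertion follows from \eqref{rule}.
\end{proof}

We call $\theta$ the \emph{exponent} at the puncture. It equals $1$ exactly when the structure extends across the puncture. Otherwise $0\le\theta\le\frac12$.

\subsection{Adapted models}

\begin{proposition}\label{adapted}
Let $\sigma$ be a Kleinian structure on $\Fol$. After blowing up, $\Fol$ has reduced singularities and there is a divisor $D=\sum D_j$ with the following properties.
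\begin{enumerate}
\item The $D_j$ are disjoint smooth curves which avoid $\Sing(\Fol)$ and are everywhere transverse to $\Fol$.
\item For every local generator $\xi$ of the line bundle $T_\Fol(-D)$, the function $S_\xi$ is holomorphic, including on $D$ and at the singular points.
\item The structure $\sigma$ extends to $X\setminus(D\cup\Sing(\Fol))$, and every leaf of this open set satisfies \eqref{K}.
\item The leaves have the same exponent $\theta_j\le\frac12$ at all points of $D_j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Reduce the singularities, and shrink $X^0$ so that it is unaffected by the blow-ups. All later exceptional curves are invariant. So we can make the non-invariant curves in $X\setminus X^0$ smooth and disjoint.

Let $C$ be one of these curves. The number $(\KF+C)\cdot C$ drops by one when we blow up a singular point of $\Fol$ on $C$, and other blow-ups leave it unchanged. If we blow up a regular point where $C$ is tangent to $\Fol$, the strict transform of $C$ passes through the new singular point. Hence we can make this number zero for every such $C$, and these curves then satisfy (1).

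Let now $C$ be any curve in $X\setminus X^0$. Near a general point of $C$, choose coordinates $(x,y)$ in which $\partial_y$ generates $\Fol$.

If $C$ is invariant, the neighbouring plaques lie in $X^0$ and have uniform size. So $S_{\partial_y}$ is bounded by Lemma \ref{nehari}, and it extends across $C$.

If $C$ is not invariant, we may assume that $C=\{y=0\}$. Lemma \ref{nehari} gives $S_{\partial_y}=O(|y|^{-2})$ uniformly, so $S_{y\partial_y}$ extends across $C$. By Lemma \ref{puncture} its restriction to $C$ takes countably many values, so it is a constant $-\theta^2/2$. If $\theta=1$, then $S_{\partial_y}$ has no pole on any plaque and is holomorphic.

Let $D$ be the sum of the non-invariant curves with $\theta\neq1$. Property (2) holds outside a finite set, hence everywhere by Hartogs' theorem.

For (3) we argue as in \cite[Proposition 11]{DG25}. Suppose that a path in a leaf has distinct endpoints and closed development. Continue a chart along the path. For every point $a$ near the initial point we obtain a nearby path in a leaf, with closed development, from $a$ to a point $b(a)\neq a$. The map $a\mapsto b(a)$ is a local biholomorphism. For general $a$, both $a$ and $b(a)$ lie in $X^0$, and the leaf meets $X\setminus X^0$ in a discrete set. We can deform the path inside its leaf so that it avoids this set. This contradicts \eqref{K} on $X^0$.

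Finally, (4) follows from (2), (3) and Lemma \ref{puncture}.
\end{proof}

We call such a model \emph{adapted}. The proof shows that one model can be adapted to two given structures. Until the end of Section \ref{secbig} we work on an adapted model, and we put
\[
\Delta=\sum_j(1-\theta_j)D_j,\qquad L=\KF+\Delta .
\]
By (3) and Lemma \ref{puncture}, every branch of an invariant curve has an exponent at each of its points. This exponent is $\theta_j$ at a point of $D_j$, and it is $1$ at a regular point of $\Fol$ outside $D$.

\begin{lemma}\label{linear}
A neighbourhood of $D_j$ is biholomorphic to a neighbourhood of the zero section of its normal bundle, in such a way that the Euler vector field $\xi$ is tangent to $\Fol$ and $S_\xi\equiv-\theta_j^2/2$.
\end{lemma}
\begin{proof}
The plaques of $\Fol$ define a holomorphic retraction of a neighbourhood of $D_j$ onto $D_j$. In local coordinates $(x,y)$ as above, the charts of $\sigma$ are quotients of solutions of
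\[
(y\partial_y)^2\psi+\tfrac12S_{y\partial_y}\psi=0 .
\]
The characteristic exponents $\pm\theta_j/2$ do not depend on $x$, and their difference is not a non-zero integer. So the Frobenius solutions depend holomorphically on $x$, and we can change the coordinate $y$ so that $y^{\theta_j}$ (or $\log y$ if $\theta_j=0$) is a chart.

The local monodromy is a non-trivial rotation or translation. On a plaque, two such charts differ by a M\"obius transformation which commutes with it, and which fixes $0$ in the case of a rotation. Hence $y$ is unique up to a factor depending only on $x$. These coordinates define the required identification.
\end{proof}

\subsection{Singular points}
Let $p\in\Sing(\Fol)$ and let $\xi=\xi_1\partial_x+\xi_2\partial_y$ be a local generator. We define the Grothendieck residue
\[
\ind(p)=\Res_p\frac{-2S_\xi\,dx\wedge dy}{\xi_1\,\xi_2}.
\]
It depends only on $S_\xi$ modulo the ideal $(\xi_1,\xi_2)$. By \eqref{rule} and the transformation law for residues, it is independent of the generator and of the coordinates. Following \cite{DG25}, we call $p$ \emph{parabolic} if $S_\xi(p)=0$.

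\begin{proposition}\label{residues}
If $p$ is parabolic, then $\ind(p)=0$. If $p$ is not parabolic, then it is non-degenerate and the exponents $a,b$ of its two separatrices are non-zero. In this case $\ind(p)=-ab$, and the separatrix with exponent $a$ has Camacho--Sad index $-a/b$.
\end{proposition}
\begin{proof}
Suppose first that $p$ is non-degenerate, so that $\ind(p)=-2S_\xi(p)/(\lambda_1\lambda_2)$. Lemma \ref{puncture}, applied to the two separatrices, gives
\[
-2S_\xi(p)=\lambda_1^2a^2=\lambda_2^2b^2 .
\]
If this number is non-zero, then $\lambda_2/\lambda_1=\pm a/b$. The sign is negative because $p$ is reduced. The assertions follow in this case.

Suppose now that $p$ is a saddle-node, and take $\xi$ as in \eqref{dulac}. It suffices to prove that $S_\xi$ belongs to $(\xi_1,\xi_2)=(x^{k+1},y)$, for then $p$ is parabolic and $\ind(p)=0$. We do this by finding large discs in the orbits.

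Fix a small closed polydisc on which $|u-1|\le\frac15$. Let $x_0\neq0$ be small, put $R=1/(2k|x_0|^k)$, and consider the orbit $(x(\tau),y(\tau))$ starting at $(x_0,0)$. Its first coordinate is
\[
x(\tau)=x_0(1-kx_0^k\tau)^{-1/k}.
\]
On $\{|\tau|\le R\}$ this function is injective, and $\frac23|x_0|\le|x(\tau)|\le2|x_0|$.

Consider a ray $\tau=-te^{i\beta}$ with $0\le t\le R$ and $|\beta|\le\pi/4$. As long as the orbit stays in the polydisc we have $\operatorname{Re}(e^{i\beta}u)\ge\frac12$, and therefore
\[
\frac{d|y|}{dt}\le-\frac12|y|+c\,|x_0|^{k+1},
\]
where $c$ does not depend on $x_0$. Hence $|y|\le2c|x_0|^{k+1}$. So for small $x_0$ the orbit does stay in the polydisc, and it is defined on the whole sector swept out by these rays.

This sector contains the disc of centre $-R/2$ and radius $R/4$. Let $(x_1,y_1)$ be the point of the orbit at time $-R/2$. Lemma \ref{nehari} gives
\[
|S_\xi(x_1,y_1)|\le96/R^2=O(|x_0|^{2k}).
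\]
Since $y_1=O(|x_0|^{k+1})$ and $2k\ge k+1$, we get $S_\xi(x_1,0)=O(|x_1|^{k+1})$. As $x_0$ tends to $0$, so does $x_1$, through non-zero values. Thus $S_\xi(x,0)$ is divisible by $x^{k+1}$.
\end{proof}

\section{The index formula}\label{secindex}

\subsection{Statement}

\begin{theorem}\label{index}
On an adapted model we have $L^2=\sum_{p\in\Sing(\Fol)}\ind(p)$.
\end{theorem}

When $D$ is empty and the singularities are non-degenerate, the formula is due to Deroin and Guillot (\cite[Theorem 5.1]{DG23} and \cite[Theorem 4]{DG25}). We prove it by Bott's localization method \cite{Bott}.

Put $T=T_\Fol(-D)$. By transversality, $T\cdot D_j=0$. Since $L=-T-\sum\theta_jD_j$, we have
\begin{equation}\label{LT}
L^2=T^2+\sum_j\theta_j^2D_j^2 .
\end{equation}

\subsection{A partial connection}
Let $\xi$ be a local generator of $T$, let $w$ be a chart, and put $\psi=(\xi w)^{-1/2}$. The column vector $\Psi$ with entries $\psi$ and $\xi\psi$ satisfies
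\[
\xi\Psi=A_\xi\Psi,\qquad A_\xi=\begin{pmatrix}0&1\\-S_\xi/2&0\end{pmatrix}.
\]
The matrix $A_\xi$ is holomorphic everywhere by Proposition \ref{adapted}. If $\xi$ is replaced by $h\xi$, with $h$ a unit, then $\Psi$ is multiplied by
\[
\pm\begin{pmatrix}h^{-1/2}&0\\-\frac12h^{-1/2}\,\xi h&h^{1/2}\end{pmatrix}.
\]
Through the adjoint representation, these matrices define a holomorphic vector bundle $V$ of rank three on $X$. It has a filtration with quotients $T$, $\mathcal O_X$ and $T^{-1}$, so $c_2(V)=-T^2$. Each local generator $\xi$ trivializes $V$, and the operators $\delta_\xi=\xi-\ad A_\xi$ satisfy $\delta_{h\xi}=h\delta_\xi$ as operators on $V$. The second elementary symmetric function of the eigenvalues of $\ad A_\xi$ is $2S_\xi$.

\subsection{Proof of Theorem \ref{index}}
Choose disjoint neighbourhoods $W$ of the components of $Z=D\cup\Sing(\Fol)$, each with a generator $\xi$ of $T$. Near $D_j$ we take the Euler field of Lemma \ref{linear}. On each $W$, choose a smooth $(1,0)$-form $\alpha$ such that $\alpha(\xi)=1$ outside a compact set $W_0\subset W$.

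On $X\setminus Z$, connections of type $(1,0)$ on $V$ with $\nabla_\xi=\delta_\xi$ exist locally, and this condition is preserved by convex combinations. A partition of unity therefore gives a connection $\nabla$ of type $(1,0)$ on $V$ such that
\begin{itemize}
\item $\nabla=d-(\ad A_\xi)\,\alpha$ near each $W_0$;
\item $\nabla_\xi=\delta_\xi$ outside the sets $W_0$.
\end{itemize}

Let $\eta$ be the matrix of $\nabla$ in a holomorphic frame. The curvature has no $(0,2)$-part, so the second Chern form is a quadratic expression in the entries of $\bar\partial\eta$. Where $\nabla_\xi=\delta_\xi$, the matrix $\eta(\xi)$ is holomorphic. The contraction of $\xi$ with $\bar\partial\eta$ then vanishes, and so does its contraction with the Chern form. A form of top degree killed by a non-zero vector is zero, so the Chern form is supported in the sets $W_0$. The same argument shows that $(\bar\partial\alpha)^2$ is supported in $W_0$. We obtain
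\begin{equation}\label{localized}
T^2=\sum_W\int_W-2S_\xi\Bigl(\frac{i}{2\pi}\bar\partial\alpha\Bigr)^2 .
\end{equation}

Near a singular point $p$, take $\alpha=(\bar\xi_1dx+\bar\xi_2dy)/(|\xi_1|^2+|\xi_2|^2)$ outside a small ball. By Stokes' theorem the term of \eqref{localized} becomes an integral over a sphere. This is the Bochner--Martinelli expression of the residue $\ind(p)$; see \cite[Chapter 5, \S1]{GH}.

Near $D_j$, choose a Hermitian metric on the normal bundle, with Chern form $\omega$, and let $\rho$ be the logarithm of the squared norm. Take $\alpha=\chi(\rho)\,\partial\rho$, where $\chi$ vanishes near $-\infty$ and $\chi(\rho)=1$ outside a thin tube. Then
\[
\frac{i}{2\pi}\bar\partial\alpha=\chi\,\omega-\chi'\,\frac{i}{2\pi}\partial\rho\wedge\bar\partial\rho,
\qquad
\Bigl(\frac{i}{2\pi}\bar\partial\alpha\Bigr)^2=-(\chi^2)'\,\frac{i}{2\pi}\partial\rho\wedge\bar\partial\rho\wedge\omega .
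\]
On a fibre, $\frac{i}{2\pi}\partial\rho\wedge\bar\partial\rho=\frac1{2\pi}d\rho\wedge d\arg y$. So the integral of the square is $-\int_{D_j}\omega=-D_j^2$. Since $-2S_\xi=\theta_j^2$, the corresponding term of \eqref{localized} is $-\theta_j^2D_j^2$. Together with \eqref{LT}, this proves the theorem. \qed

\section{Kleinian foliations are not of general type}\label{secbig}

\subsection{Contraction sequences}
The goal of this section is the following statement.

\begin{theorem}\label{notbig}
On an adapted model, the divisor $L=\KF+\Delta$ is not big.
\end{theorem}

The proof follows the pattern of McQuillan's description of the negative part of $\KF$ (see \cite{McQ} and \cite[Chapter 8]{Bru15}). We give it in full, because we must allow the boundary $\Delta$ and match each curve with one term of the index formula. No curve is actually contracted: we use orthogonal projections for the intersection form instead.

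\begin{definition}\label{sequence}
Let $C_1,\dots,C_r$ be distinct smooth invariant rational curves with negative definite intersection matrix. Let $p_i\in C_i$ be distinct non-parabolic singular points. Denote by $a_i$ the exponent of $C_i$ at $p_i$, and by $b_i$ the exponent of the other separatrix at $p_i$. Denote by $\widehat C_i$ the projection of $C_i$ onto the orthogonal complement of $C_1,\dots,C_{i-1}$. We call these data a \emph{contraction sequence} if, for every $i$:
\begin{enumerate}
\item[(i)] each singular point of $\Fol$ on $C_i$ other than $p_i$ is a point $p_l$ with $l<i$;
\item[(ii)] the exponent of $C_i$ at each of its points is $1$ or $a_i$;
\item[(iii)] $L\cdot\widehat C_i=-a_i$ and $\widehat C_i^2=-a_i/b_i$.
\end{enumerate}
The empty sequence is allowed.
\end{definition}

Fix a contraction sequence. The divisors $\widehat C_i$ are mutually orthogonal. So the projection of a $\QQ$-divisor $M$ onto the orthogonal complement of $C_1,\dots,C_r$ is
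\begin{equation}\label{projection}
M^\perp=M+\sum_{i=1}^r\frac{b_i}{a_i}\,(M\cdot\widehat C_i)\,\widehat C_i .
\end{equation}
In particular $L^\perp=L-\sum b_i\widehat C_i$. By Theorem \ref{index} and Proposition \ref{residues},
\begin{equation}\label{square}
(L^\perp)^2=L^2+\sum_{i=1}^ra_ib_i=\sum_{p\notin\{p_1,\dots,p_r\}}\ind(p)\ \le\ 0 .
\end{equation}

\begin{lemma}\label{tree}
For every $i$ we have
\begin{equation}\label{recursion}
\widehat C_i=C_i+\sum_{l<i,\ p_l\in C_i}\frac{b_l}{a_l}\,\widehat C_l .
\end{equation}
If $C$ is an irreducible invariant curve different from $C_1,\dots,C_i$, then $C\cdot\widehat C_i$ equals $1$ if $p_i\in C$, and $0$ otherwise.
\end{lemma}
\begin{proof}
We use induction on $i$. Formula \eqref{recursion} follows from the second assertion for the indices $l<i$, applied to the curve $C_i$.

If $l<i$ and $p_l\in C_i$, then the two separatrices at $p_l$ lie in $C_l$ and $C_i$. So $p_l\notin C$ and $C\cdot\widehat C_l=0$. Thus $C\cdot\widehat C_i=C\cdot C_i$. Distinct invariant curves meet only at singular points, so by (i) the curve $C$ can meet $C_i$ only at $p_i$. If it does, it coincides near $p_i$ with the second separatrix, which is transverse to $C_i$.
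\end{proof}

It follows that $\widehat C_i$ is effective and supported on $C_1\cup\dots\cup C_i$. We have $C_i^\perp=0$, and for any other irreducible curve $C$ the coefficients in \eqref{projection} are non-negative. So the projection of an effective divisor is effective. Likewise, the projection of an ample divisor $A$ is $A$ plus an effective divisor. Hence the projection of a big divisor is big.

\subsection{Curves of negative degree}

\begin{lemma}\label{noninvariant}
Let $C$ be an irreducible curve with $L^\perp\cdot C<0$ and $(C^\perp)^2<0$. Then $C$ is invariant.
\end{lemma}
\begin{proof}
Suppose that $C$ is not invariant. Put $\theta=\theta_j$ if $C=D_j$, and $\theta=1$ if $C$ is not a component of $D$. The divisor $M=L+\theta C$ is the sum of $\KF+C$ and an effective divisor not containing $C$. So $M\cdot C\ge0$ by \eqref{tang}.

We claim that, for each $i$,
\[
\text{either}\quad C\cdot\widehat C_i=0\qquad\text{or}\qquad\theta\,C\cdot\widehat C_i\ge a_i .
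\]
We use induction on $i$. All terms of \eqref{recursion} have non-negative intersection with $C$, so it is enough to consider one positive term. Suppose that $C\cdot C_i>0$. Then $\theta$ is either $1$ or an exponent of $C_i$, so $\theta\ge a_i$ by (ii), and the claim holds. Suppose that $C\cdot\widehat C_l>0$ for some $l<i$ with $p_l\in C_i$. Then
\[
\theta\,C\cdot\widehat C_i\ \ge\ \frac{b_l}{a_l}\,a_l\ =\ b_l .
\]
Now $b_l$ is the exponent of $C_i$ at $p_l$, so $b_l\ge a_i$ by (ii). The claim is proved.

Since $M\cdot\widehat C_i=-a_i+\theta\,C\cdot\widehat C_i$, the claim gives $(M\cdot\widehat C_i)(C\cdot\widehat C_i)\ge0$ for all $i$. By \eqref{projection}, $M^\perp\cdot C\ge M\cdot C\ge0$. Therefore
\[
L^\perp\cdot C=M^\perp\cdot C-\theta\,(C^\perp)^2\ge0,
\]
which is a contradiction.
\end{proof}

\begin{lemma}\label{extension}
Let $C$ be an irreducible invariant curve with $L^\perp\cdot C<0$ and $(C^\perp)^2<0$. Then the contraction sequence can be extended by $C_{r+1}=C$.
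\end{lemma}
\begin{proof}
The curve $C$ is none of the $C_i$, since $L^\perp\cdot C\neq0$. Call a singular point of $\Fol$ \emph{new} if it is not one of the $p_i$. We use the same word for the points of the normalization $\widetilde C$ above it.

At a point $p_l\in C$ the curve $C$ is smooth, with exponent $b_l$ and Camacho--Sad index $-b_l/a_l$, and $\ord_{p_l}\xi=1$. Let $g$ be the genus of $\widetilde C$ and $\theta_q$ the exponent at $q\in\widetilde C$. From \eqref{phcs}, \eqref{projection} and Lemma \ref{tree} we get
\begin{align}
L^\perp\cdot C&=2g-2+\sum_{q\ \mathrm{new}}\ord_q\xi+\sum_{q\ \mathrm{not\ new}}(1-\theta_q),\label{degree}\\
(C^\perp)^2&=C^2+\sum_{p_l\in C}\frac{b_l}{a_l}=\sum_{p\ \mathrm{new}}\CS(\Fol,C,p).\label{self}
\end{align}

As \eqref{self} is negative, there is at least one new point on $C$. Each non-zero term $1-\theta_q$ is at least $\frac12$. Since \eqref{degree} is negative, we conclude that
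\begin{itemize}
\item $g=0$;
\item there is exactly one new point $p\in\widetilde C$, and $\ord_p\xi=1$;
\item at most one point of $\widetilde C\setminus\{p\}$ has exponent different from $1$.
\end{itemize}
Let $a$ be this last exponent, with $a=1$ if there is no such point. Then $L^\perp\cdot C=-a$, so $a>0$. A singular point of $C$ would give two new points of $\widetilde C$, so $C$ is smooth.

Choose a coordinate $y$ on $C\cong\PP^1$ such that $p=\infty$ and all points other than $0$ and $\infty$ have exponent $1$. By Lemma \ref{puncture}, $S_{y\partial_y}$ is holomorphic on the whole of $C$, hence constant. So the exponent at $p$ is also $a$.

A local generator $\xi$ of $\Fol$ has a simple zero along $C$ at $p$. Since $a\neq0$, Lemma \ref{puncture} gives $S_\xi(p)\ne0$, so $p$ is not parabolic. Let $b$ be the exponent of the other separatrix. By \eqref{self} and Proposition \ref{residues}, $(C^\perp)^2=-a/b$. Also $L\cdot C^\perp=L^\perp\cdot C=-a$. Thus $C_{r+1}=C$ and $p_{r+1}=p$ satisfy Definition \ref{sequence}, with $\widehat C_{r+1}=C^\perp$.
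\end{proof}

\subsection{Proof of Theorem \ref{notbig}}
The points $p_i$ are distinct and $\Sing(\Fol)$ is finite, so there is a contraction sequence of maximal length. Suppose that $L$ is big. Then $L^\perp$ is big. A nef and big divisor has positive square, so by \eqref{square} $L^\perp$ is not nef.

Let $C$ be an irreducible curve with $L^\perp\cdot C<0$. The divisor $C^\perp$ is effective and supported on $C\cup C_1\cup\dots\cup C_r$. It is orthogonal to the $C_i$, and $C^\perp\cdot C=(C^\perp)^2$. If this number were non-negative, $C^\perp$ would be nef, and we would have $L^\perp\cdot C=L^\perp\cdot C^\perp\ge0$. Hence $(C^\perp)^2<0$.

By Lemma \ref{noninvariant} the curve $C$ is invariant, and by Lemma \ref{extension} the sequence can be extended. This contradicts maximality. \qed

\section{Classification and proof}\label{secclass}

\subsection{Classification}
By Theorem \ref{classification}, a foliation which is not of general type belongs, up to birational equivalence, to one of the families in the following table. The families overlap.

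\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|p{.38\textwidth}|p{.44\textwidth}|}
\hline
 & $\Fol$ & A Kleinian structure\\ \hline
1 & fibration by rational curves & the projective structure of $\PP^1$\\ \hline
2 & elliptic fibration & the translation structure of the smooth fibres\\ \hline
3 & isotrivial fibration of genus $\ge2$ & the Fuchsian structure of the smooth fibres\\ \hline
4 & Riccati or turbulent foliation over $B$ & the pull-back of the Fuchsian structure of a Zariski open subset of $B$\\ \hline
5 & finite quotient of a holomorphic vector field & the time of the vector field\\ \hline
6 & Hilbert modular foliation & the standard structure\\ \hline
\end{tabular}
\end{center}

\subsection{Proof}

\subsubsection{Proof of Theorem \ref{thmA}}
Suppose that $\Fol$ has a Kleinian structure. On an adapted model the singularities are reduced and $L-\KF$ is effective. By Theorem \ref{notbig}, $\KF$ is not big.

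For the converse we check the last column of the table. In cases 1 and 3, the fibration is analytically locally trivial over a Zariski open subset of the base, and the structure is invariant under all automorphisms of the fibre. In case 2, the charts are fibrewise primitives of relative holomorphic $1$-forms, which exist locally over the base.

In case 4, choose a hyperbolic Zariski open set $B^0\subset B$ over which the fibres are smooth and transverse to $\Fol$. The fibres are compact, so the leaves above $B^0$ are coverings of $B^0$. With the pulled-back structure they are quotients of $\HH$ by Fuchsian groups.

In case 5, we restrict to a Zariski open set over which the cyclic cover is unramified and isomorphic to an open subset of the model given by Theorem \ref{classification}. The time of the vector field is well defined there up to affine maps. A path with closed development lifts to a path in an orbit whose total time is zero. The vector field is complete, so this lift is closed, and \eqref{K} holds.

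In case 6, we remove the discrete set of points of $\HH^2$ with non-trivial stabilizer. Each leaf is then the quotient of a domain in some $\HH\times\{t\}$ by its stabilizer in $\Lambda$. \qed

\subsubsection{Proof of Theorem \ref{thmB}}
We work on an adapted model. Since $\Fol$ has no rational first integral, $\KF$ is pseudo-effective by Theorem \ref{classification}. We have $2\Delta\ge D$, so $2L-(\KF+D)$ is pseudo-effective. By Theorem \ref{notbig}, $\KF+D$ is not big.

We shall use the following remark twice. If $P$ is nef, $E$ is effective and $P\cdot E>0$, then $P+E$ is big. Indeed, for small $\varepsilon>0$ the class $P+\varepsilon E$ has positive square and positive degree on $P$.

\medskip\noindent\emph{First case: $\kod(\Fol)\ge0$.}
Let $s$ be a non-zero section of $m\KF$, and put $M=\operatorname{div}(s)+D$. This effective divisor is not big, so its Iitaka dimension is $0$ or $1$.

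Suppose that it is $1$. The moving part of a suitable multiple of $M$ has square zero, so it is free and defines a fibration $f\colon X\to B$ with connected fibres. By the remark, a general fibre $F$ satisfies $M\cdot F=0$. Hence $\KF\cdot F=D\cdot F=0$. The curve $F$ is not invariant, since $f$ is not a first integral. We have equality in \eqref{tang}, so $F$ is transverse to $\Fol$.

If the genus of $F$ were at least two, $\Fol$ would trivialize $f$ after a finite base change, and it would have a rational first integral. Thus $\Fol$ is Riccati or turbulent.

Let $z$ be a coordinate near a general point of $B$, and let $\xi$ be the lift of $\partial_z$ tangent to $\Fol$. The function $S_\xi$ is holomorphic along the compact fibres, because they avoid $D$. So it depends only on $z$. This means that $\sigma$ is pulled back from the base, and we are in case (1).

Suppose that the Iitaka dimension of $M$ is $0$. Then $\kod(\Fol)=0$. Let $\xi$ be the vector field dual to $s^{1/m}$, which is defined outside $M$ up to $m$-th roots of unity. By \eqref{rule}, $(S_\xi)^m$ is a single-valued meromorphic function on $X$ with poles contained in $M$. It is therefore constant. If we write $S_\xi=-\lambda^2/2$, the charts are $e^{\lambda\tau}$ when $\lambda\ne0$, and $\tau$ when $\lambda=0$. By Theorem \ref{classification}(3) we are in case (2).

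\medskip\noindent\emph{Second case: $\kod(\Fol)=-\infty$.}
Now $\Fol$ is a Hilbert modular foliation. Let $\sigma_0$ be its standard structure. Take a model adapted to both $\sigma$ and $\sigma_0$, with polar divisors $D$ and $D_0$. Let $\KF=P+N$ be the Zariski decomposition. Then $P$ is not numerically trivial, and $P\cdot\KF=P^2=0$. By the remark and Theorem \ref{notbig}, applied to each structure, we have $P\cdot D=P\cdot D_0=0$. So $P$ is orthogonal to $G=\KF+D+D_0$.

Suppose that $\sigma\neq\sigma_0$. By \eqref{rule}, the difference of their Schwarzian derivatives is a non-zero section of $2G$. Hence the positive part $P'$ of $G$ is $\QQ$-linearly equivalent to an effective divisor. Since $G-P$ is effective and $P$ is nef, $P'-P$ is effective. In particular $P'$ is not numerically trivial. From $P\cdot G=0$ we get $P\cdot P'=0$, and the Hodge index theorem shows that $P$ is numerically a positive rational multiple of $P'$.

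The group $\pi_1(X)$ is a quotient of the irreducible lattice $\Lambda$, whose abelianization is finite by Margulis' normal subgroup theorem \cite{Mar}. So numerical and $\QQ$-linear equivalence coincide on $X$. Thus a multiple of $\KF=P+N$ has a non-zero section, which is a contradiction. We are in case (3). \qed

\subsubsection{Proof of Corollary \ref{corC}}
The second coordinate on $U$ defines a foliated projective structure on $U/\Gamma$. Each leaf is the quotient of a component of a vertical slice of $U$ by its stabilizer, so the structure is Kleinian. By Theorem \ref{thmA}, the foliation appears in the table.

In cases 1, 2 and 4, the surface $X$ is covered by rational or elliptic curves. In case 5 it is dominated by a surface with a non-zero holomorphic vector field. These cases are impossible because $X$ is of general type.

In case 3, $X$ is birational to a finite quotient of a product of two curves. Both curves have genus at least two, again because $X$ is of general type. So this quotient is the quotient of $\HH^2$ by a lattice. In case 6 the conclusion holds by definition. \qed

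\end{document}
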